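\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\roman*)}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\axis}{\operatorname{axis}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\con}{\operatorname{con}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Directions and maximal scale-multiplicative semigroups in restricted Burger-Mozes groups with arbitrary local action}
\author{Claude}
\date{Autonomous unpublished manuscript}

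\begin{document}
\maketitle

\begin{abstract}
Bywaters showed that, for $2$-transitive $F$, every direction of the restricted Burger-Mozes group $G(F,F')$ is isolated and gives a maximal scale-multiplicative semigroup. We prove that for arbitrary $F$ a direction has one of these properties if and only if it has the other, and we determine when this happens. We also compute the distance between any two directions, and show that the space of directions is either discrete or infinite-dimensional. Finally, we answer a question of Baumgartner, Ramagge and Willis by constructing a maximal scale-multiplicative semigroup that contains an open semigroup but no open subgroup.
\end{abstract}
\tableofcontents

\section{Introduction}
The scale function $s$ of Willis \cite{Wil94} measures how far an element of a totally disconnected locally compact (t.d.l.c.) group is from normalising a compact open subgroup. Two constructions aim to turn this numerical information into geometry. One is the space of directions and the other is the family of maximal scale-multiplicative semigroups. This paper concerns the relation between them.

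Directions were introduced by Baumgartner and Willis \cite{BW06}. An element $g$ with $s(g)>1$ has an asymptotic class $\partial g$. These classes carry a pseudometric $\delta$, and the space of directions is the associated complete metric space. It is discrete for the automorphism group of a regular tree \cite{BW06} and, more generally, for hyperbolic groups \cite{Byw19a}. It can be large even for a group of flat rank $1$, see \cite[5.2.3]{BW06} and the discussion in \cite[Section 7]{BMW12}.

A semigroup is scale-multiplicative if $s$ restricts to a homomorphism on it. Baumgartner, Ramagge and Willis \cite{BRW16} listed the maximal such semigroups in closed groups of tree automorphisms that are $2$-transitive on the boundary. Those that are not open come in mutually inverse pairs, one pair for each end of the tree. They also asked whether, in any t.d.l.c.\ group, a maximal scale-multiplicative semigroup that contains an open semigroup must contain an open subgroup \cite[Question 2.8]{BRW16}.

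Bywaters \cite{Byw19b} linked the two constructions for the groups $G=G(F,F')$ studied by Le Boudec \cite{LB16}. Let $G_{+\partial g}$ be the union of $\partial g$ with the elements of scale $1$ in its stabiliser. Assuming that $F$ is $2$-transitive, he proved that $\delta$ induces the discrete topology on the set of asymptotic classes and that every $G_{+\partial g}$ is a maximal scale-multiplicative semigroup \cite[Theorems 4.15 and 5.23]{Byw19b}. The scale on groups acting on trees and on non-positively curved spaces has been studied further since then \cite{CFT26,Rei24}, but we know of no extension of these two theorems. We find their exact range of validity. Each conclusion holds if and only if $F$ has distinct point stabilisers, or $G$ is discrete, or $G=U(F)$. This covers all primitive $F$, as well as many imprimitive and intransitive ones.

In Section \ref{sec:scale} we let $G$ act on labellings of the tree by cosets in $F'/F$. This is the lamplighter point of view that Le Boudec \cite{LB20} used for the discrete groups $G(F,F')$. The limiting labelling attached to a hyperbolic element is the function $\lambda_g$ of \cite{Byw19b}. A formula for the scale was given in \cite[Proposition 3.16]{Byw19b}. Proposition \ref{prop:scale} gives one of a different shape, $s(g)=q(g)m(g)$. The integer $q(g)$ is a product of suborbit lengths of $F$ along the axis, as in Reid's formula for $U(F)$ \cite[Proposition 4.3]{Rei13}, and it governs our results on directions.

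Section \ref{sec:directions} describes the directions for every pair $(F,F')$. Theorem \ref{thm:asymp} determines the asymptotic relation and Theorem \ref{thm:distance} is an exact formula for $\delta$. From it we deduce in Theorem \ref{thm:radius} that
\[\inf_{\partial h\neq\partial g}\delta(g,h)=\frac{2\log q(g)}{\log s(g)}.\]
This sharpens \cite[Corollary 4.16]{Byw19b} even when $F$ is $2$-transitive. Theorem \ref{thm:dichotomy} shows that, outside the three cases above, the space of directions contains a Hilbert cube and $\delta$ fails to separate asymptotic classes.

Section \ref{sec:semigroups} contains the main result, Theorem \ref{thm:main}. For any $(F,F')$ and any $g$ with $s(g)>1$, the set $G_{+\partial g}$ is a maximal scale-multiplicative semigroup if and only if $\partial g$ is isolated, and this happens if and only if $q(g)>1$. It is then the only maximal scale-multiplicative semigroup containing $g$ and the contraction group of $g^{-1}$. Otherwise $\partial g$ is not even closed under multiplication. We do not classify all maximal scale-multiplicative semigroups of $G$, but we show that the classification in \cite{BRW16} does not carry over. By Theorem \ref{thm:question}, whenever $G$ is neither discrete nor equal to $U(F)$, it has one that contains an open semigroup but no open subgroup. The answer to the question above is therefore negative.

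\subsection*{Conventions}
We write $\bN=\{1,2,\ldots\}$. If a group $H$ acts on a set containing $x$, then $H_x$ is the stabiliser of $x$ and $Hx$ is its orbit. Edges of a tree are ordered pairs of adjacent vertices, paths do not backtrack, and $[v,w]$ is the path from $v$ to $w$. Results of \cite{BRW16} and \cite{Byw19b} are numbered as in the arXiv versions.

\section{Preliminaries}
\subsection{Restricted Burger-Mozes groups}
Let $\Omega$ be a finite set with $|\Omega|\ge3$ and let $T$ be the regular tree of degree $|\Omega|$. Fix a colouring $c$ of the edges by $\Omega$ such that $c(v,w)=c(w,v)$ and every colour occurs once at each vertex. The \emph{local action} of $g\in\Aut(T)$ at $v$ is the permutation $\sigma(g,v)\colon c(v,w)\mapsto c(gv,gw)$ of $\Omega$. It satisfies $\sigma(gh,v)=\sigma(g,hv)\sigma(h,v)$.

For $F\le\Sym(\Omega)$, the Burger-Mozes group $U(F)$ consists of the automorphisms all of whose local actions lie in $F$, and it has the permutation topology \cite{BM00}. For $F\le F'\le\Sym(\Omega)$, the group $G(F,F')$ consists of those $g\in U(F')$ with $\sigma(g,v)\in F$ for all but finitely many $v$. It is a t.d.l.c.\ group in which $U(F)$ is an open subgroup. The local actions of its elements preserve each $F$-orbit \cite{LB16}. Hence there is no loss in assuming, as we do throughout, that \emph{$F$ and $F'$ have the same orbits}. We put
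\[G=G(F,F').\]
Then $G=U(F)$ if and only if $F=F'$. Also, $G$ is discrete if and only if $F$ is \emph{semiregular}, meaning that all its point stabilisers are trivial. Following \cite{Byw19b}, we say that $F$ has \emph{distinct point stabilisers} if $F_a\ne F_b$ whenever $a\ne b$.

An automorphism of $T$ is \emph{elliptic} if it fixes a vertex or inverts an edge. Any other automorphism $g$ is \emph{hyperbolic}. It preserves a unique line $\axis(g)=(v_i)_{i\in\bZ}$, which we always index so that $gv_i=v_{i+l(g)}$ with $l(g)>0$. The ends $\omega_\pm(g)$ are the limits of $v_i$ as $i\to\pm\infty$. If $(v_i)_{i\ge0}$ is any ray with end $\omega$, there is a homomorphism $\chi\colon G_\omega\to\bZ$ such that $xv_i=v_{i+\chi(x)}$ for large $i$. Its kernel consists of the elliptic elements of $G_\omega$. We have $\chi(x)>0$ exactly when $x$ is hyperbolic with $\omega_+(x)=\omega$, and then $l(x)=\chi(x)$.

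\subsection{The scale and scale-multiplicative semigroups}
The \emph{scale} $s(g)$ is the minimum of $[gVg^{-1}:gVg^{-1}\cap V]$ over all compact open subgroups $V$. It is invariant under conjugation, $s(g^n)=s(g)^n$ for $n\in\bN$, and $g\mapsto s(g)/s(g^{-1})$ is the modular function \cite{Wil94,Wil01}. M\"oller's formula \cite[Theorem 7.7]{Mol02} states that, for every compact open subgroup $V$,
\begin{equation}\label{eq:moller}
s(g)=\lim_{n\to\infty}[g^nVg^{-n}:g^nVg^{-n}\cap V]^{1/n}.
\end{equation}
The \emph{contraction group} of $g$ is $\con(g)=\{x\in G\mid g^nxg^{-n}\to1\text{ as }n\to\infty\}$.

\begin{lemma}\label{lem:elliptic}
Elliptic elements of $G$ have scale $1$ and trivial contraction group. The group $G$ is unimodular, so $s(g)=s(g^{-1})$ for all $g\in G$.
\end{lemma}
\begin{proof}
The square of an elliptic element fixes a vertex and hence lies in a compact open subgroup, see the proof of \cite[Proposition 3.1]{Byw19b}. It therefore normalises arbitrarily small compact open subgroups, which gives the first claim. The second follows because $G$ is generated by a vertex stabiliser and the colour-preserving edge inversions.
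\end{proof}

A semigroup $\cS\subset G$ is \emph{scale-multiplicative} if $s(xy)=s(x)s(y)$ for all $x,y\in\cS$. In that case $\cS^{-1}$ is also scale-multiplicative, and $\cS$ lies in a maximal scale-multiplicative semigroup \cite[Section 2]{BRW16}. The maximal ones contain the identity.

\subsection{The space of directions}
The following definitions and facts are from \cite{BW06}. The formula
\[d(V,V')=\log\big([V:V\cap V'][V':V\cap V']\big)\]
defines a metric on the set of compact open subgroups. Let $G_>=\{g\in G\mid s(g)>1\}$. Its elements are hyperbolic by Lemma \ref{lem:elliptic}. Two elements $g,h\in G_>$ are \emph{asymptotic}, written $g\asymp h$, if there are $p,p'\in\bN$ such that $d(g^{pn}Vg^{-pn},h^{p'n}V'h^{-p'n})$ is bounded for $n\in\bN$. This is an equivalence relation that does not depend on $V$ and $V'$. The class of $g$ is $\partial g$ and the set of classes is $\partial G$. Put
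\[\delta_+(g,h)=\limsup_{n\to\infty}\ \min\left\{\frac{\log[g^nVg^{-n}:g^nVg^{-n}\cap h^kV'h^{-k}]}{n\log s(g)}\ \middle|\ k\ge0,\ s(h^k)\le s(g^n)\right\}.\]
This number lies in $[0,1]$ and does not depend on $V$ and $V'$. The sum $\delta(g,h)=\delta_+(g,h)+\delta_+(h,g)$ induces a pseudometric on $\partial G$. The \emph{space of directions} is the completion of the associated metric space.

The group $G$ acts on $\partial G$ by conjugation. As in \cite{Byw19b}, we set
\[G_{+\partial g}=\partial g\cup\{x\in G_{\partial g}\mid s(x)=1\}.\]

\section{The scale function via labellings}\label{sec:scale}
We describe a family of compact open subgroups as stabilisers of labellings. The indices between them factor along paths of the tree, see Lemma \ref{lem:index}. This gives the formula for the scale in Proposition \ref{prop:scale}, and also the estimate in Lemma \ref{lem:sparse} that takes the place of $2$-transitivity in later sections.

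\subsection{Labellings and their stabilisers}
\begin{definition}
A \emph{labelling} is a map $\lambda$ from the vertices of $T$ to $F'/F$. The group $U(F')$ acts on labellings by $(x\lambda)(xv)=\sigma(x,v)\lambda(v)$. We write $\iota$ for the constant labelling with value $F$, and put
\[D(\lambda,\mu)=\{v\mid\lambda(v)\ne\mu(v)\},\qquad\supp\lambda=D(\lambda,\iota).\]
A labelling is \emph{finitary} if its support is finite.
\end{definition}

Note that $D(x\lambda,x\mu)=xD(\lambda,\mu)$. The stabiliser of $\iota$ is $U(F)$, and $G$ is the set of $x\in U(F')$ for which $x\iota$ is finitary.

For an edge $e=(v,w)$, the \emph{half-tree} $T_e$ is the set of vertices closer to $v$ than to $w$, and $v$ is its \emph{root}. Whenever a path $(v_i)$ has been fixed, we write
\[e_i=(v_i,v_{i+1}),\qquad T_i=T_{e_i},\qquad B_i=T_i\setminus T_{i-1},\]
and call $B_i$ the \emph{branch} at $v_i$. An automorphism is \emph{supported} in a subtree $Y$ if it fixes all vertices outside $Y$. Its local actions outside $Y$ are then trivial. The next lemma is a variant of the usual extension argument, compare \cite[Lemma 3.4]{LB16}.

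\begin{lemma}\label{lem:extend}
Let $e=(v,w)$ and suppose that $\lambda$ and $\mu$ agree outside $T_e$. Then $\mu=z\lambda$ for some $z\in U(F')$ supported in $T_e$. Any $\tau\in F'$ that fixes $c(e)$ and satisfies $\tau\lambda(v)=\mu(v)$ can be prescribed as $\sigma(z,v)$.
\end{lemma}
\begin{proof}
We define $z$ outwards from $e$. Suppose that a vertex $y\in T_e$ has been sent to $y'$. Suppose also that the edge at $y$ pointing towards $w$ has colour $a$, and has been sent to an edge whose colour $a'$ is in the same $F$-orbit. Write $\lambda(y)=\alpha F$ and $\mu(y')=\beta F$. The elements of $F'$ taking $\lambda(y)$ to $\mu(y')$ form the set $\beta F\alpha^{-1}$. One of them takes $a$ to $a'$, since $\alpha^{-1}a$ and $\beta^{-1}a'$ lie in the same $F$-orbit. Use any such element as $\sigma(z,y)$. It preserves the $F$-orbits, so the induction continues.
\end{proof}

For a finitary labelling $\nu$, let $K(e,\nu)$ be the stabiliser of the pair $(e,\nu)$ in $U(F')$. Two applications of Lemma \ref{lem:extend} give $z\in G$ with $ze=e$ and $z\iota=\nu$. Hence $K(e,\nu)=zU(F)_ez^{-1}$ is a compact open subgroup of $G$, and its Haar measure does not depend on $\nu$.

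\begin{definition}
Let $Y$ be a half-tree or a branch. We write $R_Y(\lambda)$ for the group of elements of $U(F')$ that are supported in $Y$ and fix $\lambda$, and set
\[[\lambda:\mu]_Y=[R_Y(\lambda):R_Y(\lambda)\cap R_Y(\mu)].\]
Along a path $(v_i)$ we put $q_i(\lambda)=|R_{T_i}(\lambda)v_{i-1}|$ and $m_i(\lambda,\mu)=[\lambda:\mu]_{B_i}$.
\end{definition}

These numbers are unchanged if an element of $U(F')$ is applied to all the data. If $\lambda(v_i)=\tau F$, then Lemma \ref{lem:extend} shows that
\begin{equation}\label{eq:q}
q_i(\lambda)=[F_a:F_a\cap F_b],\qquad\text{where }a=\tau^{-1}c(e_i)\text{ and }b=\tau^{-1}c(e_{i-1}).
\end{equation}
In particular, $q_i(\lambda)$ depends on $\lambda$ only through $\lambda(v_i)$.

The index $[\lambda:\mu]_Y$ is the size of the orbit $R_Y(\lambda)\mu$. It depends only on the restrictions of $\lambda$ and $\mu$ to $Y$, and it does not decrease when $Y$ is enlarged. It is finite if both supports meet $Y$ in finite sets, since the groups $K(e,\nu)$ are compact and open. We also have
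\begin{align}
[\lambda:\nu]_Y&\le[\lambda:\mu]_Y\,[\mu:\nu]_Y,\label{eq:triangle}\\
|R_Y(\lambda)y|&\le[\lambda:\mu]_Y\,|D(\lambda,\mu)\cap Y|\qquad\text{for }y\in D(\lambda,\mu)\cap Y.\label{eq:count}
\end{align}
The first inequality holds for any three subgroups of a group. The second holds because $R_Y(\lambda)\cap R_Y(\mu)$ preserves $D(\lambda,\mu)\cap Y$.

\begin{lemma}\label{lem:index}
Let $(v_i)$ be a path and $j\le n$. The stabiliser of $v_j$ in $R_{T_n}(\lambda)$ is the direct product $R_{T_j}(\lambda)\times\prod_{j<i\le n}R_{B_i}(\lambda)$, and its index is $\prod_{j<i\le n}q_i(\lambda)$. The stabiliser of the pair $(v_j,\mu)$ in $R_{T_n}(\lambda)$ has index
\[[\lambda:\mu]_{T_j}\prod_{j<i\le n}q_i(\lambda)m_i(\lambda,\mu).\]
If $\lambda$ and $\mu$ are finitary and agree outside $T_n$, this number equals $[K(e_n,\lambda):K(e_n,\lambda)\cap K(e_j,\mu)]$.
\end{lemma}
\begin{proof}
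An element of $U(F')$ fixing $v_j,\ldots,v_{n+1}$ preserves $T_j$, each of $B_{j+1},\ldots,B_n$, and the complement of $T_n$. It is the product of its restrictions to these sets, extended by the identity. These restrictions lie in $U(F')$, and the element fixes a labelling if and only if each of them does. This gives the direct product. It also shows that the stabiliser of $v_i$ in $R_{T_n}(\lambda)$ moves $v_{i-1}$ to exactly $q_i(\lambda)$ vertices. The first two index formulae follow. For the last, write $K(e_n,\lambda)$ as the product of $R_{T_n}(\lambda)$ and a factor supported outside $T_n$, and note that this factor lies in $K(e_j,\mu)$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Let $\lambda\ne\mu$ be labellings whose supports lie within bounded distance of a ray $(v_i)_{i\ge0}$. Then, as $n\to\infty$,
\[\log[\lambda:\mu]_{T_n}=\sum_{i=1}^n\log\big(q_i(\lambda)m_i(\lambda,\mu)\big)+O(\log n).\]
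\end{lemma}
\begin{proof}
Fix $y\in D(\lambda,\mu)$ and $j\ge0$ with $y\in T_j$. For $n\ge j$, let $A=R_{T_n}(\lambda)\cap R_{T_n}(\mu)$. Since $v_j\in[y,v_n]$, we have $A_y\le A_{v_j}$. Hence
\[1\le[A:A_{v_j}]\le|Ay|\le|D(\lambda,\mu)\cap T_n|=O(n).\]
Lemma \ref{lem:index} gives the index of $A_{v_j}$ in $R_{T_n}(\lambda)$, and the result follows.
\end{proof}

Changing a single label can have a large effect on the stabiliser.

\begin{lemma}\label{lem:deep}
Suppose that $F\ne F'$ and that $F$ is not semiregular. Let $B$ be a branch meeting $\supp\lambda$ in a finite set, and let $M\in\bN$. There are $z\in G$ supported in $B$ and $y\in B$ such that $D(\lambda,z\lambda)=\{y\}$ and each of
\[|R_B(\lambda)y|,\quad|R_B(z\lambda)y|,\quad[\lambda:z\lambda]_B,\quad[z\lambda:\lambda]_B,\quad[z\lambda:\iota]_B\]
is greater than $M$.
\end{lemma}
\begin{proof}
Choose a half-tree $Y\subset B$ disjoint from $\supp\lambda$, and colours $a,b$ with $F_a\not\le F_b$. There is a ray in $Y$ that starts at the root and is coloured alternately by $a$ and $b$. Take $y$ on this ray and apply Lemma \ref{lem:index} to the path leading from $y$ out of $Y$. It expresses $|R_Y(\lambda)y|$ as a product of factors \eqref{eq:q}, none of which involves the label at $y$. Away from the root, every second factor is $[F_a:F_a\cap F_b]\ge2$. So the product exceeds $M$ if $y$ is far enough out.

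Change the label at $y$. By Lemma \ref{lem:extend} the new labelling is $z\lambda$ for some $z$ supported in $Y$, and $z\in G$ because $\supp z\iota=\{y\}$. We have $|R_Y(z\lambda)y|=|R_Y(\lambda)y|>M$. Now apply \eqref{eq:count} in $Y$, where $\lambda=\iota$, and enlarge $Y$ to $B$.
\end{proof}

\subsection{A factorisation of the scale}
\begin{lemma}\label{lem:limit}
Let $g\in G$ be hyperbolic, let $\nu$ be finitary and put $Z=D(\nu,g\nu)$. The pointwise limits $\lambda_g^\pm=\lim_{n\to\pm\infty}g^n\nu$ exist, are fixed by $g$ and do not depend on $\nu$. Moreover,
\begin{equation}\label{eq:limit}
D(\lambda_g^+,g\nu)\subset\bigcup_{n\ge1}g^nZ\qquad\text{and}\qquad D(\lambda_g^-,\nu)\subset\bigcup_{n\ge1}g^{-n}Z.
\end{equation}
\end{lemma}
\begin{proof}
We have $D(g^n\nu,g^{n+1}\nu)=g^nZ$, and $D(g^n\nu,g^n\nu')=g^nD(\nu,\nu')$ for any other finitary $\nu'$. All claims follow, because a vertex lies in only finitely many translates of a finite set by powers of $g$.
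\end{proof}

The labelling $\lambda_g^+$ is the function $\lambda_g$ of \cite[Definition 4.9]{Byw19b}. Clearly $\lambda_g^-=\lambda^+_{g^{-1}}$, and $\lambda^\pm_{g^n}=\lambda^\pm_g$ for $n\in\bN$. Also $\lambda^\pm_{xgx^{-1}}=x\lambda^\pm_g$ for $x\in G$. Taking $\nu=\iota$, we see that the supports of $\lambda_g^+$ and of all $g^n\iota$ with $n\ge0$ lie in one bounded neighbourhood of a ray with end $\omega_+(g)$.

\begin{definition}\label{def:q}
Let $g\in G$ be hyperbolic with axis $(v_i)$ and $l=l(g)$. Set
\[q(g)=\prod_{i=0}^{l-1}q_i(\lambda_g^+),\qquad m(g)=\prod_{i=0}^{l-1}m_i(\lambda_g^+,\lambda_g^-),\qquad\rho(g)=\frac{\log s(g)}{l},\qquad\kappa(g)=\frac{\log q(g)}{l}.\]
Let $\nu_n$ be the labelling equal to $\lambda_g^+$ on $T_n$ and to $\lambda_g^-$ elsewhere. It is finitary, and we put $V_n=K(e_n,\nu_n)$.
\end{definition}

The factors in both products have period $l$ in $i$, so $q(g)$ and $m(g)$ do not depend on the choice of $v_0$. If $F$ is $2$-transitive then $q(g)=(|\Omega|-1)^{l(g)}$. If $F=F'$ then $m(g)=1$.

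\begin{proposition}\label{prop:scale}
If $g\in G$ is hyperbolic, then $s(g)=q(g)m(g)$.
\end{proposition}
\begin{proof}
For $j\le n$, the labellings $\nu_j$ and $\nu_n$ agree on $T_j$ and outside $T_n$. Lemma \ref{lem:index} gives
\begin{equation}\label{eq:Vn}
[V_n:V_n\cap V_j]=\prod_{j<i\le n}q_i(\lambda_g^+)m_i(\lambda_g^+,\lambda_g^-).
\end{equation}
Since $g^nV_0g^{-n}=V_{nl}$, the result follows from \eqref{eq:moller}.
\end{proof}

Let $X=B_0\cup\dots\cup B_{l-1}$. The translates $g^nX$ are pairwise disjoint, so \eqref{eq:limit} shows that, for finitary $\nu$,
\begin{equation}\label{eq:window}
D(\nu,g\nu)\subset X\quad\Longrightarrow\quad\lambda_g^+=g\nu\ \text{ and }\ \lambda_g^-=\nu\ \text{ on }X.
\end{equation}

\begin{lemma}\label{lem:modify}
With this notation, let $z\in G$ be supported in $X$. Then $zg$ is hyperbolic and agrees with $g$ on $\axis(g)$. We have
\[q(zg)=q(g),\qquad m(zg)=\prod_{i=0}^{l-1}m_i(z\lambda_g^+,\lambda_g^-),\]
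and $\lambda^+_{zg}=g^nz\lambda_g^+$ on $g^nX$ for all $n\ge0$.
\end{lemma}
\begin{proof}
The element $z$ fixes the axis pointwise. The labellings $\nu_{-1}$ and $zg\nu_{-1}=z\nu_{l-1}$ agree outside $X$. By \eqref{eq:window}, $\lambda^+_{zg}=z\lambda^+_g$ and $\lambda^-_{zg}=\lambda^-_g$ on $X$. This gives the two formulae. The element $(zg)^ng^{-n}$ is a product of elements supported in $X,\ldots,g^{n-1}X$. Hence $\lambda^+_{zg}=(zg)^n\lambda^+_{zg}$ agrees with $g^n\lambda^+_{zg}$ on $g^nX$.
\end{proof}

The next lemma is a quantitative form of the argument in \cite[Lemma 3.20]{Byw19b}.

\begin{lemma}\label{lem:dps}
If $F$ has distinct point stabilisers, then $\kappa(g)\ge(\log2)/|\Omega|$ for all hyperbolic $g\in G$.
\end{lemma}
\begin{proof}
Two applications of Lemma \ref{lem:extend} give $z\in U(F')$ with $z\lambda_g^+=\iota$. Put $c_i=c(ze_i)$. If $q_i(\lambda_g^+)=1$, then $F_{c_i}\le F_{c_{i-1}}$ by \eqref{eq:q}, and the inclusion is strict because $c_i\ne c_{i-1}$. There are only $|\Omega|$ point stabilisers, so this cannot happen for $|\Omega|$ consecutive values of $i$.
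\end{proof}

\section{Asymptotic classes and directions}\label{sec:directions}
We first determine the asymptotic relation and the pseudometric $\delta$. We then find the distance from a given class to the set of all other classes. The section ends with the classification of the pairs $(F,F')$ whose space of directions is discrete.

\subsection{The asymptotic relation}
\begin{lemma}\label{lem:ends}
If $g,h\in G_>$ and $\omega_+(g)\ne\omega_+(h)$, then $\delta_+(g,h)=1$. In particular $g\not\asymp h$.
\end{lemma}
\begin{proof}
Use the notation of Definition \ref{def:q} for $g$, and let $V'=K(e_0,\iota)$. The edges $h^ke_0$ and the supports of $h^k\iota$, for $k\ge0$, stay within bounded distance of a ray with end $\omega_+(h)$. So there is $j$ such that all of them, and also $\supp\lambda_g^-$, lie in $T_j$. Let $n\ge j$ and $k\ge0$. An element of $V_n\cap h^kV'h^{-k}$ fixes $e_n$ and $h^ke_0$, and hence $e_j$. It preserves $\nu_n$, which equals $\nu_j$ on $T_j$. It also preserves $h^k\iota$, which equals $\nu_j$ outside $T_j$. Thus it lies in $V_j$. By \eqref{eq:Vn},
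\[\log[V_n:V_n\cap h^kV'h^{-k}]\ge n\rho(g)-O(1)\]
uniformly in $k$. Restricting $n$ to multiples of $l(g)$ gives $\delta_+(g,h)\ge1$.
\end{proof}

Now suppose that $g,h\in G_>$ have the same attracting end, and put $\lambda=\lambda_g^+$ and $\mu=\lambda_h^+$. Index $\axis(g)$ so that $v_i\in\axis(h)$ for $i\ge0$ and the supports of $\lambda_g^-$ and $\lambda_h^-$ lie in $T_0$. Write $\lambda|_n$ for the labelling equal to $\lambda$ on $T_n$ and to $\iota$ elsewhere. For $n,k\ge0$, the subgroups attached to $g$ and $h$ in Definition \ref{def:q} are
\[V_n=K(e_n,\lambda|_n)\qquad\text{and}\qquad V'_k=K(e_k,\mu|_k).\]
Lemma \ref{lem:index} gives the first of the following relations, and the inclusion $R_{T_n}(\lambda)\le V_n$ gives the second:
\begin{align}
[V_n:V_n\cap V_k']&=[\lambda:\mu]_{T_k}\prod_{k<i\le n}q_i(\lambda)m_i(\lambda,\iota)&&\text{if }k\le n,\label{eq:less}\\
[V_n:V_n\cap V_k']&\ge[\lambda:\mu]_{T_n}=[V_n:V_n\cap V'_n]&&\text{if }k\ge n.\label{eq:more}
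\end{align}

For $2$-transitive $F$, part (i) of the next theorem is \cite[Proposition 4.12]{Byw19b}.

\begin{theorem}\label{thm:asymp}
Let $g,h\in G_>$ and $\axis(g)=(v_i)$.
\begin{enumerate}
\item If $q(g)>1$, then $g\asymp h$ if and only if $\omega_+(g)=\omega_+(h)$ and $\lambda_g^+=\lambda_h^+$.
\item If $q(g)=1$, then $g\asymp h$ if and only if $\omega_+(g)=\omega_+(h)$ and $m_i(\lambda_g^+,\lambda_h^+)=1$ for all large $i$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ends} we may assume that the attracting ends agree. We claim that $g\asymp h$ if and only if the non-decreasing sequence $r_n=[\lambda:\mu]_{T_n}$ is bounded. If $g\asymp h$, then $d(V_{pn},V'_{p'n})$ is bounded for some $p,p'\in\bN$. By \eqref{eq:less} and \eqref{eq:more} this distance is at least $\log r_n$. Conversely, $V_n$ and $V_n'$ have the same Haar measure, so $d(V_n,V'_n)=2\log r_n$. If this is bounded, then taking $n$ to be a multiple of $l(g)l(h)$ shows that $g\asymp h$.

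If $\lambda=\mu$, then $r_n=1$. If $\lambda\neq\mu$ and $q(g)>1$, then $r_n\to\infty$ by Lemma \ref{lem:sparse}. This proves (i). If $q(g)=1$, then by Lemma \ref{lem:index} the group $R_{T_n}(\lambda)$ fixes $v_0$ and $r_n=r_0\prod_{i=1}^nm_i(\lambda,\mu)$. This proves (ii).
\end{proof}

\subsection{The distance between asymptotic classes}
We have seen that $\delta_+(g,h)=1$ if the attracting ends differ, and that $\delta_+(g,h)=0$ if they agree and $\lambda_g^+=\lambda_h^+$. The following theorem covers the remaining case.

\begin{theorem}\label{thm:distance}
Let $g,h\in G_>$ satisfy $\omega_+(g)=\omega_+(h)$ and $\lambda_g^+\ne\lambda_h^+$. Along a ray with this end, define
\[I(g,h)=\liminf_{n\to\infty}\frac1n\max_{0\le k\le n}\sum_{i=1}^k\log\frac{m_i(\lambda_g^+,\iota)}{m_i(\lambda_g^+,\lambda_h^+)}.\]
Then
\[\delta_+(g,h)=1-\frac{I(g,h)}{\max\{\rho(g),\rho(h)\}}.\]
\end{theorem}
\begin{proof}
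The number $I(g,h)$ does not depend on where the ray starts, so we may use the notation above. Let $\Sigma_k$ denote the sum in its definition. For $i\ge1$, the sequences $m_i(\lambda,\iota)=m_i(\lambda_g^+,\lambda_g^-)$ and $m_i(\iota,\mu)=m_i(\lambda_h^-,\lambda_h^+)$ are periodic. By \eqref{eq:triangle}, the terms of $\Sigma_k$ are therefore bounded. Combining \eqref{eq:less}, Lemma \ref{lem:sparse} and Proposition \ref{prop:scale}, we obtain
\[\log[V_n:V_n\cap V'_k]=n\rho(g)-\Sigma_k+O(\log n)\]
uniformly for $0\le k\le n$.

To compute $\delta_+(g,h)$, we take $n$ to be a multiple of $l(g)$ and minimise the left side over the multiples $k$ of $l(h)$ with $0\le k\rho(h)\le n\rho(g)$. By \eqref{eq:more}, no $k>n$ gives a smaller value than $k=n$. Since the terms of $\Sigma_k$ are bounded, the divisibility conditions on $n$ and $k$ only affect the error term. With $\eta=\min\{1,\rho(g)/\rho(h)\}$, we conclude that
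\[\delta_+(g,h)=\limsup_{n\to\infty}\left(1-\frac{1}{n\rho(g)}\max_{0\le k\le\eta n}\Sigma_k\right)=1-\frac{\eta\,I(g,h)}{\rho(g)}.\qedhere\]
\end{proof}

Let $\mathcal M$ be the space of measurable subsets of $[0,1]$ modulo null sets, where the distance between two sets is the measure of their symmetric difference. It has no isolated points. It contains a Hilbert cube, namely the image of $[0,1]^{\bN}$ under $(t_n)\mapsto\bigcup_n[2^{-n},2^{-n}(1+t_n)]$.

\begin{proposition}\label{prop:cube}
If $g\in G_>$ and $q(g)=1$, there is a bi-Lipschitz embedding of $\mathcal M$ into the space of directions that sends $\varnothing$ to $\partial g$.
\end{proposition}
\begin{proof}
Since $s(g)>1$, the group $F$ is not semiregular. Since $m(g)>1$, we have $F\ne F'$. Put $\lambda=\lambda_g^+$ and $l=l(g)$, and index the axis so that $\supp\lambda_g^-\subset T_{-1}$. Lemma \ref{lem:deep} gives $z\in G$ supported in $B_0$ with
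\begin{equation}\label{eq:z}
m_0(z\lambda,\iota)>s(g)^2,\qquad m_0(z\lambda,\lambda)>1,\qquad m_0(\lambda,z\lambda)>1.
\end{equation}
For a periodic set $A\subset\bZ$ with least period $p$, let $\|A\|$ denote its density and put
\[h_A=\Big(\prod_{j\in A,\ 0\le j<p}g^jzg^{-j}\Big)g^p.\]
Then $h_\varnothing=g$. Apply Lemma \ref{lem:modify} to $g^p$. The labelling $\lambda_A=\lambda^+_{h_A}$ equals $g^jz\lambda$ on $B_{jl}$ for $j\in A$ with $j\ge0$, and equals $\lambda$ on every other $B_i$ with $i\ge0$. Moreover $q(h_A)=1$ and $\rho(h_A)=\rho(g)+C_0\|A\|$. The constant $C_0$ is positive because $m_0(z\lambda,\iota)>s(g)\ge m_0(\lambda,\iota)$.

Let $A\ne A'$ be periodic sets. The periodic sequence $\log m_i(\lambda_A,\iota)$ has mean $\rho(h_A)$. By \eqref{eq:z}, the periodic sequence $\log m_i(\lambda_A,\lambda_{A'})$ has mean
\[\varepsilon=C_1\|A\setminus A'\|+C_2\|A'\setminus A\|,\]
where $C_1$ and $C_2$ are positive constants. Hence $I(h_A,h_{A'})=\max\{0,\rho(h_A)-\varepsilon\}$. Writing $\rho^*=\max\{\rho(h_A),\rho(h_{A'})\}$, Theorem \ref{thm:distance} gives
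\[\delta_+(h_A,h_{A'})=\frac{\rho^*-\rho(h_A)+\min\{\varepsilon,\rho(h_A)\}}{\rho^*}.\]
All the numbers $\rho(h_A)$ lie in $[\rho(g),\rho(g)+C_0]$, so this expression is bounded above and below by positive constant multiples of $\|A\triangle A'\|$. Thus $A\mapsto\partial h_A$ extends to a bi-Lipschitz map between the completions. Periodic sets correspond to the clopen subsets of the profinite completion of $\bZ$, with density corresponding to Haar measure. Their completion is therefore isometric to $\mathcal M$.
\end{proof}

\begin{theorem}\label{thm:radius}
For every $g\in G_>$,
\[\inf\{\delta(g,h)\mid h\in G_>,\ h\not\asymp g\}=\frac{2\log q(g)}{\log s(g)},\]
and the infimum is attained if $q(g)>1$. The point $\partial g$ is isolated in the space of directions if and only if $q(g)>1$.
\end{theorem}
\begin{proof}
The right side equals $2\kappa(g)/\rho(g)$, which is at most $2$. Let $h\not\asymp g$. If the attracting ends differ, then $\delta(g,h)=2$. Otherwise $\lambda=\lambda^+_g$ and $\mu=\lambda^+_h$ are distinct. The $i$th term in the definition of $I(g,h)$ is at most $\log m_i(\lambda,\iota)$. So is the $i$th term for $I(h,g)$, since $m_i(\mu,\iota)\le m_i(\mu,\lambda)m_i(\lambda,\iota)$ by \eqref{eq:triangle}. The non-negative sequence $\log m_i(\lambda,\iota)$ has mean $\rho(g)-\kappa(g)$, so this number bounds both $I(g,h)$ and $I(h,g)$. Theorem \ref{thm:distance} gives $\delta(g,h)\ge2\kappa(g)/\rho(g)$.

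Suppose that $q(g)>1$. The bound shows that $\partial g$ is isolated, and we claim that it is attained. If $F=F'$, then $q(g)=s(g)$ and we take $h=g^{-1}$. If $F\ne F'$, Lemma \ref{lem:deep} gives $z\in G$ supported in $B_0$ with $z\lambda\ne\lambda$, and we take $h=zgz^{-1}$. Then $\rho(h)=\rho(g)$, and $\mu=z\lambda$ agrees with $\lambda$ outside $B_0$. Hence $I(g,h)=I(h,g)=\rho(g)-\kappa(g)$, as required.

If $q(g)=1$, both assertions follow from Proposition \ref{prop:cube}.
\end{proof}

For non-asymptotic $g$ and $h$, the distance $\delta(g,h)$ is thus at least twice the larger of $\kappa(g)/\rho(g)$ and $\kappa(h)/\rho(h)$. The bound in \cite[Corollary 4.16]{Byw19b}, for $2$-transitive $F$, is the sum of these two numbers.

\subsection{Discreteness}
\begin{theorem}\label{thm:dichotomy}
The following are equivalent:
\begin{enumerate}
\item $F$ has distinct point stabilisers, or $F$ is semiregular, or $F=F'$;
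\item $q(g)>1$ for every $g\in G_>$;
\item the space of directions of $G$ is discrete;
\item the space of directions of $G$ does not contain a Hilbert cube;
\item $\delta$ is a metric on $\partial G$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (i). Since (iii) implies (iv), it is enough to prove (ii), (iii) and (v). If $F$ is semiregular, then $G_>$ is empty. If $F=F'$, then $q=s$ on $G_>$, and distinct classes are at distance $2$ by Theorem \ref{thm:radius}. Suppose that $F$ has distinct point stabilisers. Lemma \ref{lem:dps} gives (ii), and together with Theorem \ref{thm:radius} it shows that
\[\delta(g,h)\ge\frac{2\log2}{|\Omega|\rho(g)}\qquad\text{whenever }h\not\asymp g.\]
This gives (v). For $h\not\asymp g$, we also have $\delta(g,h)\ge1-\rho(g)/\rho(h)$, by Lemma \ref{lem:ends}, Theorem \ref{thm:distance} and the bound $I(g,h)\le\rho(g)$. So every class within distance $1/2$ of $\partial g$ has a representative $h$ with $\rho(h)\le2\rho(g)$. The distances between distinct classes in this ball are therefore bounded away from zero. Thus every Cauchy sequence in $\partial G$ is eventually constant, which gives (iii).

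Now assume that (i) fails. Choose colours $a\ne b$ with $F_a=F_b$ and a line $(v_i)$ coloured alternately by $a$ and $b$. Let $t$ be the colour-preserving automorphism with $tv_i=v_{i+2}$. Then $\lambda_t^\pm=\iota$ and $q(t)=1$. Take $z$ and $y$ from Lemma \ref{lem:deep}, applied to $B_0$, the labelling $\iota$ and $M=2$. By Lemma \ref{lem:modify}, the element $g=zt$ has $q(g)=1$ and $s(g)=m_0(z\iota,\iota)>1$. So (ii) fails, and by Proposition \ref{prop:cube} so do (iii) and (iv).

For $n\ge0$, the labelling $\lambda=\lambda_g^+$ equals $t^nz\iota$ on $B_{2n}\cup B_{2n+1}$. Choose $w\in R_{B_0}(\iota)$ with $wy\ne y$. Then $D(z\iota,wz\iota)=\{y,wy\}$, so $m_0(z\iota,wz\iota)>1$ by \eqref{eq:count}. Let $u\in U(F)$ act as $t^nwt^{-n}$ on $B_{2n}$ whenever $n$ is a square, and trivially elsewhere. Put $h=ugu^{-1}$, so that $\lambda_h^+=u\lambda$ and $\rho(h)=\rho(g)$. We have $m_i(\lambda,u\lambda)>1$ for infinitely many $i$, so $h\not\asymp g$ by Theorem \ref{thm:asymp}. On the other hand, $\lambda$ and $u\lambda$ agree on $B_i$ for all $i$ outside a set of density zero. Hence $I(g,h)=I(h,g)=\rho(g)$ and $\delta(g,h)=0$. So (v) fails.
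\end{proof}

\section{Maximal scale-multiplicative semigroups}\label{sec:semigroups}
We begin with a scale-multiplicative semigroup $P^+$ that can be attached to any $g\in G_>$, and show that it equals $G_{+\partial g}$ when $q(g)>1$. Maximality comes from Lemma \ref{lem:unbounded}. As in \cite[Section 5.4]{Byw19b}, the idea is to exclude an element by forming products of large scale whose axes turn off $\axis(g)$ a long way out. Here the second factor of each product is elliptic. The last subsection constructs maximal semigroups that do not come from directions.

\subsection{The semigroup of a direction}
In this subsection and the next, fix $g\in G_>$ with axis $(v_i)$. Put $l=l(g)$, $\omega=\omega_+(g)$ and $\lambda=\lambda_g^+$, and recall the homomorphism $\chi\colon G_\omega\to\bZ$. Define
\[P=\{x\in G_\omega\mid x\lambda=\lambda\},\qquad P^+=\{x\in P\mid\chi(x)\ge0\},\qquad N=\bigcup_{i\in\bZ}R_{T_i}(\lambda).\]
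For $2$-transitive $F$, the equality $G_{\partial g}=P$ below is \cite[Lemma 5.14]{Byw19b}.

\begin{proposition}\label{prop:P}
The following hold.
\begin{enumerate}
\item We have $\log s(x)=\rho(g)|\chi(x)|$ for all $x\in P$. Hence $P^+$ is a scale-multiplicative semigroup.
\item The subgroup $P$ has empty interior, and $N\le\con(g^{-1})\le P\cap\ker\chi$.
\item If $q(g)>1$, then $\partial g=\{x\in P\mid\chi(x)>0\}$, $G_{\partial g}=P$ and $G_{+\partial g}=P^+$.
\end{enumerate}
\end{proposition}
\begin{proof}
For (i), Lemma \ref{lem:elliptic} allows us to assume that $\chi(x)>0$. For any vertex $v$, the sequence $x^{-n}v$ converges to $\omega_-(x)\ne\omega$, so it eventually leaves $\supp\lambda$. Thus $v\notin x^nD(\iota,\lambda)=D(x^n\iota,\lambda)$ for large $n$, and so $\lambda_x^+=\lambda$. For large $i$, the vertex $v_i$ lies on $\axis(x)$ and $\lambda_x^-=\lambda_g^-=\iota$ on $B_i$. By Proposition \ref{prop:scale}, both $\rho(x)$ and $\rho(g)$ equal the mean of the eventually periodic sequence $\log(q_i(\lambda)m_i(\lambda,\iota))$.

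For (ii), note that $P\cap V_0\le V_{nl}$ for all $n\ge0$, while $[V_0:V_0\cap V_{nl}]\ge s(g^{-n})\to\infty$. So the subgroup $P$ is not open, and hence has empty interior. Next, $R_{T_i}(\lambda)\le V_i\le G$, and for large $n$ we have $g^{-n}R_{T_i}(\lambda)g^n=R_{T_{i-nl}}(\iota)\le U(F)$. These groups eventually fix any given finite set, so $N\le\con(g^{-1})$. Finally, an element of $\con(g^{-1})$ lies in $g^nV_0g^{-n}=V_{nl}$ for all large $n$. It therefore fixes a ray with end $\omega$ pointwise, and it fixes $\lambda=\lim\nu_{nl}$.

For (iii), the description of $\partial g$ follows from Theorem \ref{thm:asymp} and the proof of (i). The same theorem gives $G_{\partial g}=P$, because $\omega_+(xgx^{-1})=x\omega$ and $\lambda^+_{xgx^{-1}}=x\lambda$. The last equality then follows from (i).
\end{proof}

\begin{proposition}\label{prop:fail}
If $q(g)=1$, there is $h\in\partial g$ such that $hg\notin\partial g$ and $s(hg)>s(h)s(g)$.
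\end{proposition}
\begin{proof}
Index the axis and choose $z$ as in \eqref{eq:z}, and put $h=zgz^{-1}$. Then $\lambda_h^+=z\lambda$ agrees with $\lambda$ outside $B_0$, so $h\asymp g$ by Theorem \ref{thm:asymp}. We have $hg=z'g^2$, where $z'=z\cdot gz^{-1}g^{-1}$ is a product of elements supported in $B_0$ and $B_l$. Lemma \ref{lem:modify}, applied to $g^2$, gives
\[s(hg)\ge m_0(z\lambda,\iota)>s(g)^2=s(h)s(g).\]
It also gives $m_{2nl}(\lambda,\lambda^+_{hg})=m_0(\lambda,z\lambda)>1$ for all $n\ge0$. Hence $hg\not\asymp g$ by Theorem \ref{thm:asymp}.
\end{proof}

\subsection{Maximality}
\begin{lemma}\label{lem:unbounded}
Suppose that $q(g)>1$, and let $h\in G$ satisfy one of the following:
\begin{enumerate}
\item $h\omega\ne\omega$;
\item $h\omega=\omega$, $\chi(h)>0$ and $h\lambda\ne\lambda$.
\end{enumerate}
Then the scale is unbounded on $hN$.
\end{lemma}
\begin{proof}
There are arbitrarily large $n$ with $q_n(\lambda)>1$. For such $n$, choose $u\in R_{T_n}(\lambda)$ with $uv_{n-1}\ne v_{n-1}$ and put $x=hu$. We show that $s(x)\to\infty$ as $n\to\infty$.

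The finitary labelling $\nu=\lambda|_n$ is fixed by $u$, so $x\nu=h\nu$. Hence
\[Z=D(\nu,x\nu)\subset\supp\nu\cup\supp(h\iota)\cup h(\supp\nu).\]
It follows that $Z$ lies within distance $C$ of $[v_0,v_n]\cup h[v_0,v_n]$, for some $C\in\bN$ independent of $n$.

\medskip\noindent\textbf{Case (i).} There is $j\ge0$ such that the line from $\omega$ to $h\omega$ has the form
\[(\ldots,v_{j+1},v_j,\ldots,hv_j,hv_{j+1},\ldots).\]
For $n>j$, let $\gamma$ be its segment from $v_n$ to $xv_n=hv_n$. After enlarging $C$ independently of $n$, the set $Z$ lies within distance $C$ of $\gamma$. The path $\gamma$ ends with $hv_{n-1},hv_n$, whereas $x\gamma$ begins with $hv_n,huv_{n-1}$. By the choice of $u$ there is no backtracking at $hv_n$. So $x$ is hyperbolic, and its axis is the concatenation of the paths $x^k\gamma$.

Let $j<i<n-C$ and $k\ge1$. The vertex $x^{-k}hv_i$ has distance at least $n-i>C$ from $\gamma$, so it is not in $Z$. By \eqref{eq:limit}, the labellings $\lambda_x^+$, $h\nu$ and $h\lambda$ agree at $hv_i$. The axis of $x$ passes through $hv_{i-1},hv_i,hv_{i+1}$ in this order, so the factor of $q(x)$ at $hv_i$ is $q_i(\lambda)$. Therefore
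\[s(x)\ge q(x)\ge\prod_{j<i<n-C}q_i(\lambda),\]
which tends to infinity with $n$.

\medskip\noindent\textbf{Case (ii).} After enlarging $C$ independently of $n$, the set $Z$ lies within distance $C$ of the ray $r=(v_i)_{i\ge0}$. Put $p=\chi(h)$, and take $n$ so large that $hv_i=v_{i+p}$ for $i\ge n-1$. Then $xv_i=v_{i+p}$ for $i\ge n$, and $xu^{-1}v_{n-1}=v_{n+p-1}$. So $x$ is hyperbolic and its axis passes through $u^{-1}v_{n-1},v_n,v_{n+1},\ldots$. Since $u^{-1}v_{n-1}\ne v_{n-1}$, the half-tree $T_{n-1}$ is contained in the branch $B$ of $\axis(x)$ at $v_n$. In particular $r\subset\axis(x)\cup B$.

Let $Y=T_{n-C-1}$, let $y\in Y$ and let $k\ne0$. The vertex $x^ky$ has distance greater than $C$ from $\axis(x)$ and lies in a branch other than $B$. Its distance from $r$ is therefore greater than $C$, so it is not in $Z$. By \eqref{eq:limit}, on $Y$ we have $\lambda_x^-=\nu=\lambda$ and $\lambda_x^+=h\nu=h\lambda$. The last equality holds because $Y\subset T_{n+p}=hT_n$. Thus
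\[s(x)=s(x^{-1})\ge[\lambda_x^-:\lambda_x^+]_B\ge[\lambda:h\lambda]_{T_{n-C-1}}.\]
The labellings $\lambda$ and $h\lambda$ are distinct, and their supports lie within bounded distance of $r$. Since $q(g)>1$, the right side tends to infinity by Lemma \ref{lem:sparse}.
\end{proof}

\begin{proposition}\label{prop:three}
If $q(g)>1$, then every scale-multiplicative semigroup $\cS$ containing $N$ is contained in $P^+$, in $(P^+)^{-1}$ or in $\ker\chi$.
\end{proposition}
\begin{proof}
Elements of $N$ are elliptic, so the scale is constant on $hN$ for each $h\in\cS$. Lemma \ref{lem:unbounded} shows that $\cS\subset G_\omega$, and that every $h\in\cS$ with $\chi(h)>0$ lies in $P$. The same applies to $\cS^{-1}$. If $\cS\not\subset\ker\chi$, then after replacing $\cS$ by $\cS^{-1}$ if necessary, we may fix $h\in\cS\cap P$ with $\chi(h)>0$. By Proposition \ref{prop:P}, $s(h)>1$.

Let $x\in\cS$. If $\chi(x)<0$, then $x^{\chi(h)}h^{-\chi(x)}$ would be elliptic and have scale at least $s(h)$, which is impossible. So $\chi(x)\ge0$ and $\chi(xh)>0$. Hence $xh\in P$, and $x\in P^+$.
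\end{proof}

\begin{theorem}\label{thm:main}
Let $F\le F'$ be arbitrary and let $g\in G=G(F,F')$ satisfy $s(g)>1$. The following are equivalent:
\begin{enumerate}
\item $q(g)>1$;
\item $\partial g$ is isolated in the space of directions;
\item $\partial g$ is closed under multiplication;
\item $\partial g$ is contained in a scale-multiplicative semigroup;
\item $G_{+\partial g}$ is a maximal scale-multiplicative semigroup.
\end{enumerate}
When these hold, $G_{+\partial g}$ has empty interior and is the only maximal scale-multiplicative semigroup containing $g$ and $\con(g^{-1})$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:radius} shows that (i) and (ii) are equivalent. If (i) fails, then (iii), (iv) and (v) fail by Proposition \ref{prop:fail}. Suppose that (i) holds. Proposition \ref{prop:P} gives (iii) and (iv). It also shows that $G_{+\partial g}=P^+$ is a scale-multiplicative semigroup with empty interior that contains $g$ and $\con(g^{-1})$. Any scale-multiplicative semigroup containing $g$ and $\con(g^{-1})$ contains $N$. Since $\chi(g)>0$, it lies in $P^+$ by Proposition \ref{prop:three}. This proves (v) and the uniqueness.
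\end{proof}

Combining Theorems \ref{thm:dichotomy} and \ref{thm:main} gives the exact range of \cite[Theorem 5.23]{Byw19b}.

\begin{corollary}\label{cor:all}
The set $G_{+\partial g}$ is a maximal scale-multiplicative semigroup for every $g\in G_>$ if and only if $F$ has distinct point stabilisers, or $F$ is semiregular, or $F=F'$.
\end{corollary}

\begin{example}
The relation $F_a=F_b$ is an $F$-invariant equivalence relation on $\Omega$. So a primitive group is either regular or has distinct point stabilisers, and it satisfies the condition of Corollary \ref{cor:all}. So does the imprimitive group $\Sym(3)\wr\Sym(2)$ on six points. The condition fails when $F$ is the symmetry group of a square, acting on the four corners, and $F'=\Sym(4)$.
\end{example}

We also obtain a characterisation of the semigroups $G_{+\partial g}$ that does not mention directions or the tree.

\begin{corollary}
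Suppose that $F$ has distinct point stabilisers, and let $\cS$ be a maximal scale-multiplicative semigroup. Then $\cS$ or $\cS^{-1}$ equals $G_{+\partial g}$ for some $g\in G_>$ if and only if $\cS$ meets $G_>$ and contains a non-trivial contraction group of an element of $G$.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:dps}, every hyperbolic $g$ has $q(g)>1$. In particular $N\ne1$, so the conditions are necessary by Proposition \ref{prop:P}. Conversely, suppose that $\cS$ meets $G_>$ and contains $\con(g^{-1})\ne1$. Then $g$ is hyperbolic by Lemma \ref{lem:elliptic}. Proposition \ref{prop:three} and maximality show that $\cS$ is $P^+$ or $(P^+)^{-1}$.
\end{proof}

\subsection{Semigroups without open subgroups}
In this subsection we assume that $F\ne F'$ and that $F$ is not semiregular. Choose colours $a,b$ with $F_a\not\le F_b$, and a line $(v_i)$ coloured alternately by $a$ and $b$. Let $t$ be the colour-preserving automorphism with $tv_i=v_{i+2}$. Put
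\[Q=q(t)=|F_ab|\,|F_ba|>1\qquad\text{and}\qquad R=R_{B_0}(\iota).\]
We construct two sequences of labellings whose mutual indices factorise, apart from a term that records which of two subscripts is larger. Placing the sequences in two branches, with their roles exchanged, makes the product of the two exceptional terms constant. Arbitrarily small elements of $R$ destroy this balance.

\begin{lemma}\label{lem:order}
There are finitary labellings $\xi_i,\zeta_j$ $(i,j\in\bN)$ with supports in $B_0\setminus\{v_0\}$, a number $\theta>0$, and elements $u_j\in R$ converging to $1$, with the following properties. Put $\theta_{ij}=\theta$ if $i>j$ and $\theta_{ij}=1$ otherwise.
\begin{enumerate}
\item Each of $m_0(\zeta_j,\xi_i)/\theta_{ij}$ and $m_0(\xi_i,\zeta_j)/\theta_{ij}$ is a function of $i$ multiplied by a function of $j$.
\item We have $m_0(u_j\zeta_j,\xi_{j+1})>m_0(\zeta_j,\xi_{j+1})$ for all $j$.
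\end{enumerate}
\end{lemma}
\begin{proof}
Choose a ray $(v_0,w_0,w_1,\ldots)$ in $B_0$ such that $c(w_n,w_{n+1})$ is $b$ for even $n$ and $a$ for odd $n$. For $w\in B_0\setminus\{v_0\}$, let $Y_w$ be the half-tree with root $w$ that does not contain $v_0$. Fix $\tau\in F'\setminus F$, and let $\pi_n$ be the labelling with value $\tau F$ at $w_n$ and value $F$ elsewhere. Put $\xi_i=\pi_{8i}$.

Given $j$, write $p=8j+2$. For each $w\in Rw_p$ choose $k_w\in R$ with $k_ww_p=w$, taking $k_{w_p}=1$. Let $\zeta_j$ equal $k_w\pi_{p+4}$ on each of these $Y_w$, and equal $\iota$ elsewhere. Let $u_j\in R$ be supported in $Y_{w_p}$ and move $w_{p+1}$. This is possible since $|F_ab|>1$, and clearly $u_j\to1$.

For any subgroup $L\le R$, the orbit-stabiliser theorem gives
\begin{equation}\label{eq:orbit}
|L\xi_i|=|Lw_0|\cdot\prod_{n=0}^{8i-1}|L_{w_n}w_{n+1}|\cdot|L_{w_{8i}}\xi_i|.
\end{equation}
Each factor is determined by the group of local actions of $L$ at $v_0$, or of $L_{w_n}$ at $w_n$ for the relevant $n$. We compare these groups for the stabiliser $L=R_{\zeta_j}$ with those for $R$.
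\begin{itemize}
\item At $v_0$ and at $w_n$ with $n<p$, they are the same. Indeed, any $k\in R$ becomes an element of $L$ when it is redefined to be $k_{kw}k_w^{-1}$ on $Y_w$ for every $w\in Rw_p$.
\item At $w_n$ with $n>p+4$, they are the same, because $Y_{w_n}$ is disjoint from $\supp\zeta_j$.
\item The group $L_{w_p}$ fixes $w_{p+4}$, which is the only vertex of $\supp\zeta_j$ in $Y_{w_p}$. So the four factors with $p\le n<p+4$ equal $1$ for $L$. Their product for $R$ is $Q^2$.
\item At $w_{p+4}$, the group of local actions is $F_a\cap\tau F\tau^{-1}$ for $L$ and $F_a$ for $R$.
\end{itemize}
We have $8i<p$ if $i\le j$, and $8i>p+4$ if $i>j$. Hence
\begin{equation}\label{eq:theta}
|R_{\zeta_j}\xi_i|=\theta_{ij}|R\xi_i|,\qquad\text{where }\theta=\frac{|(F_a\cap\tau F\tau^{-1})b|}{Q^2|F_ab|}\le Q^{-2}.
\end{equation}
The labelling $u_j\zeta_j$ arises from the same construction with $k_{w_p}=u_j$, and its support is disjoint from $Y_{w_{p+1}}$. So for its stabiliser, only the factor with $n=p$ in \eqref{eq:orbit} can differ from that for $R$. Thus
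\begin{equation}\label{eq:moved}
|R_{u_j\zeta_j}\xi_i|\ge Q^{-1}|R\xi_i|.
\end{equation}

Let $\zeta$ be $\zeta_j$ or $u_j\zeta_j$. On each sphere about $v_0$, at least one of $\zeta$ and $\xi_i$ equals $\iota$. Hence $R_{B_0}(\zeta)\cap R_{B_0}(\xi_i)\le R$. It follows that
\begin{align*}
m_0(\zeta,\xi_i)&=m_0(\zeta,\iota)\,|R_\zeta\xi_i|,\\
m_0(\xi_i,\zeta)&=m_0(\xi_i,\iota)\,|R_{\xi_i}\zeta|=m_0(\xi_i,\iota)\,|R\zeta|\,|R_\zeta\xi_i|/|R\xi_i|.
\end{align*}
Now \eqref{eq:theta} gives (i). Since $m_0(u_j\zeta_j,\iota)=m_0(\zeta_j,\iota)$, comparing \eqref{eq:theta} with \eqref{eq:moved} gives (ii).
\end{proof}

Let $H$ be the set of $y\in G$ that fix $v_{-1},\ldots,v_3$ and satisfy $\supp y\iota\subset B_0\cup B_2$. It is an open subgroup of $G$ that preserves $B_0$ and $B_2$. So the function
\[\Phi(\lambda,\mu)=m_0(\lambda,\mu)\,m_2(\lambda,\mu)\]
satisfies $\Phi(y\lambda,y\mu)=\Phi(\lambda,\mu)$ for all $y\in H$.

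\begin{lemma}\label{lem:word}
If $y_1,\ldots,y_n\in H$, then $s(y_1t^2y_2t^2\cdots y_nt^2)=\prod_{k=1}^nQ^2\,\Phi(y_k\iota,\iota)$.
\end{lemma}
\begin{proof}
Put $x_0=1$, $x_k=x_{k-1}y_kt^2$ and $x=x_n$. The path $\gamma_k=x_{k-1}y_k[v_{-1},v_4]$ begins with the edge $x_{k-1}e_{-1}$ and ends with the edge $x_ke_{-1}$. These paths therefore combine into a path whose first edge is $e_{-1}$ and whose last edge is $xe_{-1}$. So $x$ is hyperbolic, $l(x)=4n$, and this path lies on $\axis(x)$.

Let $X_k=x_{k-1}y_k(B_0\cup\dots\cup B_3)$, which is the union of the branches of $\axis(x)$ at the four interior vertices of $\gamma_k$. The sets $X_k$ are pairwise disjoint, and $D(x_{k-1}\iota,x_k\iota)=x_{k-1}(\supp y_k\iota)\subset X_k$. By \eqref{eq:window}, on $X_k$ we have
\[\lambda_x^+=x\iota=x_{k-1}y_k\iota\qquad\text{and}\qquad\lambda_x^-=\iota=x_{k-1}\iota.\]
Applying $(x_{k-1}y_k)^{-1}$, we see that these four branches contribute
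\[\prod_{i=0}^3q_i(\iota)m_i(\iota,y_k^{-1}\iota)=Q^2\,\Phi(\iota,y_k^{-1}\iota)=Q^2\,\Phi(y_k\iota,\iota)\]
to $s(x)=q(x)m(x)$.
\end{proof}

\begin{theorem}\label{thm:question}
Suppose that $F\ne F'$ and that $F$ is not semiregular. Then $G$ has a maximal scale-multiplicative semigroup $\cS$ that contains a non-empty open semigroup but no open subgroup. Moreover, $\cS$ meets $G_>$ and is not open, and neither $\cS$ nor $\cS^{-1}$ is of the form $G_{+\partial g}$.
\end{theorem}
\begin{proof}
Let $\alpha_i$ equal $\xi_i$ on $B_0$ and $t\zeta_i$ on $B_2$. Let $\beta_j$ equal $\zeta_j$ on $B_0$ and $t\xi_{j+1}$ on $B_2$. Let both equal $\iota$ elsewhere. Exactly one of $i>j$ and $j+1>i$ holds, so $\theta_{ij}\theta_{j+1,i}=\theta$. By Lemma \ref{lem:order}, there are functions $f$ and $f'$ on $\bN$ such that
\[\Phi(\beta_j,\alpha_i)=m_0(\zeta_j,\xi_i)\,m_0(\xi_{j+1},\zeta_i)=f(i)f'(j)\qquad\text{for all }i,j\in\bN.\]
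The sets $A_i=\{y\in H\mid y\iota=\alpha_i\}$ and $A'_j=\{z\in H\mid z\iota=\beta_j\}$ are non-empty by Lemma \ref{lem:extend}. They are cosets of $H\cap U(F)$, so they are open. Hence the semigroup $\cS_0$ generated by all the sets $A_j't^2A_i^{-1}$ is open.

Consider a word $x=z_1t^2y_1^{-1}\cdots z_nt^2y_n^{-1}$ with $y_k\in A_{i_k}$ and $z_k\in A'_{j_k}$. Put $y_0=y_n$ and $i_0=i_n$. Then $x$ is conjugate to $(y_0^{-1}z_1)t^2\cdots(y_{n-1}^{-1}z_n)t^2$, and Lemma \ref{lem:word} gives
\[s(x)=\prod_{k=1}^nQ^2\,\Phi(\beta_{j_k},\alpha_{i_{k-1}})=\prod_{k=1}^nQ^2f(i_k)f'(j_k).\]
This expression is greater than $1$ and is multiplicative under concatenation of words. So $\cS_0$ is a scale-multiplicative semigroup contained in $G_>$. Let $\cS$ be a maximal one containing it.

Fix $j\in\bN$ and take $x=zt^2y^{-1}\in\cS_0$ with $z\in A'_j$ and $y\in A_{j+1}$. The element $u_j$ lies in $H$ and is supported in $B_0$. Lemma \ref{lem:word} and Lemma \ref{lem:order}(ii) give
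\[s(u_jx)=Q^2\,\Phi(u_j\beta_j,\alpha_{j+1})>Q^2\,\Phi(\beta_j,\alpha_{j+1})=s(x)=s(u_j)s(x).\]
Thus $u_j\notin\cS$ for every $j$. Since $u_j\to1$, the semigroup $\cS$ is not a neighbourhood of the identity. So it contains no open subgroup, and as $1\in\cS$, it is not open. The last assertion follows from Theorem \ref{thm:main}, because $\cS$ has non-empty interior.
\end{proof}

\end{document}
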